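\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\al}{\alpha}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\hB}{\widehat{\mathcal B}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\bV}{\overline{V}}
\newcommand{\bQ}{\overline{Q}}
\newcommand{\bk}{{\mathbf k}}
\DeclareMathOperator{\gr}{gr}
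\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Irreducibility of the non-stationary affine Toda equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we find all the linear differential equations with polynomial coefficients satisfied by the Whittaker function of an affine Lie algebra at non-critical level $k$. They are the consequences of the non-stationary Toda equation, and there are no others. Equivalently, the partition functions of the path model of Di Francesco, Kedem and Turmunkh obey no higher recursion relation, which answers a question of these authors. When $k+h^\vee$ is not a non-negative rational number we prove more: the Toda operator generates a maximal left ideal of differential operators. It therefore defines a simple non-holonomic $D$-module, and none of its non-zero solutions satisfies any further equation. The results hold in all affine types.
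\end{abstract}

\maketitle

\section{Introduction}

The quantum Toda chain owes its integrability to representation theory. For a simple Lie algebra of rank $r$, the center of the enveloping algebra acts on Whittaker functions by $r$ commuting differential operators, and the quadratic one is the open Toda Hamiltonian \cite{Kos79}. For an affine algebra at the critical level $k=-h^\vee$, the same construction gives the commuting Hamiltonians of the closed chain \cite{Eti99,Mar16}. In both cases a joint eigenfunction satisfies a system of equations of finite rank.

At any other level the Casimir element yields a single equation of heat type, the {\it non-stationary Toda equation}. Braverman \cite{Bra04} identified the affine Whittaker function which solves it with the generating function of framed instantons with a Borel structure along a line. This function plays the role of the $J$-function of the affine flag manifold, and the equation is the starting point of the proof of Nekrasov's conjecture in \cite{BE04}.

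Di Francesco, Kedem and Turmunkh \cite{DKT14} expressed the coefficients $Z_\beta$ of the Whittaker function as partition functions of weighted paths on the positive root lattice (see also \cite{GW80} in finite type). The Toda equation then becomes the recursion relation obtained by removing the last step of a path. They showed in type $A_2$ how the cubic Hamiltonian arises from a second recursion relation for the same $Z_\beta$. Their paper ends with the problem of finding the integrable structure at non-critical level, in the form of higher recursion relations \cite[\S7.3]{DKT14}. The center of the completed enveloping algebra is trivial at such levels \cite{Fre07}, but this excludes only one possible source of relations. To our knowledge the problem has remained open.

In this paper we solve it, as a consequence of an irreducibility theorem. Let $\cA$ be the algebra of differential operators whose coefficients are Laurent polynomials in the variables $y_i=e^{-\al_i}$, $0\leq i\leq r$. Let $H\in\cA$ be the non-stationary Toda operator of any affine Lie algebra, twisted or untwisted, and put $\kappa=k+h^\vee$. We prove the following.
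\begin{enumerate}
\item If $\kappa\in\C\setminus\Q_{\geq0}$, then $\cA H$ is a maximal left ideal of $\cA$ (Theorem \ref{main}). Hence the annihilator of {\it every} non-zero solution of $H\psi=0$ is exactly $\cA H$, whether $\psi$ is a function, a distribution or a formal series.
\item For every $\kappa\neq0$, and every highest weight for which the path model is defined, all recursion relations with polynomial coefficients for the $Z_\beta$ follow from the basic one (Theorem \ref{paths}).
\item For every $\kappa\neq 0$, the only elements of $\cA$ which commute with $H$ are the polynomials in $H$ (Corollary \ref{commutant}).
\end{enumerate}
No genericity is assumed. Statement (1) fails at $\kappa=0$, and in type $A_1^{(1)}$ it fails at every positive integer $\kappa$. We do not determine in general at which positive rational $\kappa$ it fails.

Statement (1) is related to two other subjects. In type $A_1^{(1)}$, the equation $H\psi=0$ is the Schr\"odinger equation of the Painlev\'e III equation of type $D_8$, which is studied in \cite{OKSO06}. The irreducibility theorems of Nishioka and Umemura \cite{Nis88,Ume90} say that Painlev\'e transcendents cannot be reduced to classical functions. Our theorem is a quantum counterpart of such results, valid for all affine root systems. Secondly, the module $\cA/\cA H$ has dimension $2r+1$, so it is simple but not holonomic. The first simple non-holonomic modules over Weyl algebras were constructed by Stafford \cite{Sta85}. Further examples come from generic operators \cite{BL88} and from simple derivations \cite{Cou99}; see \cite{Bel25} for a survey. Here they arise from a standard second order operator of Lie theory, in any number of variables.

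Let us outline the proof. Suppose that $J$ is a proper left ideal containing $H$. The first task is to show that the system of equations $J$ has a series solution at the corner $y_0=\cdots=y_r=0$. This is not automatic, since $J$ need not be holonomic and could be irregular there. As in \cite{BL88}, we use the constraints which $H$ puts on characteristic varieties. The symbol of $H$ alone is not enough, because it does not see the time derivative. We therefore average $H$ microlocally, by a normal form of Birkhoff type, and reduce to a statement about commutative rings. The outcome is that a one-parameter family of characteristic varieties, joining the order filtration to the filtration by vanishing at the corner, is constant. Series solutions then follow, along the lines of the Gr\"obner deformation method of \cite{SST00}.

The second task is to show that the exponents of these solutions are stable under the affine Weyl group, modulo the root lattice. We use a reduction to rank one, a device which for Whittaker functions goes back to Jacquet \cite{Jac67}, together with the irreducibility of Bessel's equation. At non-critical level the affine Weyl group contains non-trivial translations. These force the set of exponents to be so large that $J=\cA H$.

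Section 2 introduces the path model and the operator $H$. Characteristic varieties are treated in Section 3, and series solutions in Section 4. Section 5 contains the main theorems, followed by the example of $A_1^{(1)}$. We discuss some consequences and open questions in Section 6.

\section{Notations and Definitions}

\subsection{Roots and the affine Weyl group}
We follow \cite{Kac90}. Fix an affine Lie algebra with simple roots $\al_0,\dots,\al_r$, root lattice $Q$ and positive cone $Q_+=\oplus_i\Z_+\al_i$. The null root is $\delta=\sum_i a_i\al_i$, and we number the roots so that $a_0=1$. Let $V=Q\otimes\C$. We write $x\in V$ as $x=\sum_i x_i\al_i$ and put $\hgt x=\sum_i x_i$. Let $\bQ$, $\bV_\R$ and $\bV$ be the spans of $\al_1,\dots,\al_r$ over $\Z$, $\R$ and $\C$. Then $x=x_0\delta+\bar x$ with $\bar x\in\bV$. The invariant form $(\cdot|\cdot)$ is rational on $Q$, has radical $\C\delta$ on $V$, and is positive definite on $\bV_\R$.

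For a highest weight $\Lambda$ of level $k$ we have $\kappa=(\Lambda+\widehat\rho\,|\delta)=k+h^\vee$. {\it From now on we assume that $\kappa\neq0$.} Define
$$q(x)=\kappa x_0-\tfrac12(x|x),\qquad \varphi_x(\beta)=\kappa\beta_0-(x|\beta),$$
so that
\begin{equation}\label{qshift}
q(x+\beta)=q(x)+\varphi_x(\beta)-\tfrac12(\beta|\beta).
\end{equation}
Let $\cC\subset V$ be the paraboloid $q=0$. The map $x\mapsto\bar x$ is an isomorphism from $\cC$ to $\bV$.

The affine Weyl group $W$ acts on $V$ through its action on the weights of level $\kappa$:
$$s_i(x)=x+\frac{2\varphi_x(\al_i)}{(\al_i|\al_i)}\,\al_i .$$
These affine maps preserve $q$, and their linear parts preserve $Q$. If $x\in\cC$, then $x$ and $s_ix$ are the two points, possibly equal, where the line $x+\C\al_i$ meets $\cC$. On $\bV=V/\C\delta$, the element $s_i$ induces the orthogonal reflection in the hyperplane $\{p:\varphi_p(\al_i)=0\}$. The group $W$ contains elements acting on $\bV$ as the translations by $\kappa\gamma$, for all $\gamma$ in a lattice of rank $r$ in $\bV_\R$. If $\kappa$ is real, the simplex bounded by these $r+1$ hyperplanes is a fundamental domain for $W$ in $\bV_\R$ \cite[Ch.~6]{Kac90}.

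\subsection{The path model and the Toda operator}
The vertex weight of \cite[\S4]{DKT14} is
$$v(\beta)=(\Lambda+\widehat\rho\,|\beta)-\tfrac12(\beta|\beta).$$
The path model is defined when
\begin{equation}\label{defined}
v(\beta)\neq0\quad\text{for all }\beta\in Q_+\setminus\{0\}.
\end{equation}
This condition includes $v(\delta)=\kappa\neq0$. The partition function $Z_\beta$ is the sum of $\prod_{j\geq1}v(p_j)^{-1}$ over the paths $0=p_0,p_1,\dots,p_N=\beta$ whose steps are simple roots. Thus $Z_0=1$, $Z_\beta=0$ for $\beta\notin Q_+$, and
\begin{equation}\label{basic}
v(\beta)\,Z_\beta=\sum_{i=0}^r Z_{\beta-\al_i}\qquad(\beta\in Q).
\end{equation}

Let $T$ be the torus with coordinates $y_0,\dots,y_r$. Put $y^x=\prod_iy_i^{x_i}$, $\theta_i=y_i\,\partial/\partial y_i$ and $\theta=\sum_i\theta_i\al_i$. The algebra of differential operators on $T$ is
$$\cA=\bigoplus_{\beta\in Q}\C[\theta]\,y^\beta,\qquad y^\beta f(\theta)=f(\theta-\beta)\,y^\beta .$$

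\begin{defn}
The non-stationary Toda operator is
$$H=q(\theta)-\sum_{i=0}^ry_i=\kappa\,\theta_0-\tfrac12(\xi|\xi)-\sum_{i=0}^r y_i,\qquad\text{where }\xi=\bar\theta .$$
\end{defn}
The time variable is $t=y^\delta$. In the coordinates $t,y_1,\dots,y_r$ we have $\theta_0=t\,\partial/\partial t$, and $(\xi|\xi)$ is the Laplacian at fixed $t$. An eigenvalue added to $H$ can be removed by conjugating with a power of $t$.

Define $\mu\in\bV$ by $(\Lambda+\widehat\rho\,|\beta)=\kappa\beta_0+(\mu|\beta)$, and let $x_\Lambda=\frac{(\mu|\mu)}{2\kappa}\delta-\mu$. Then $q(x_\Lambda+\beta)=v(\beta)$, so \eqref{basic} says that
$$\Psi_\Lambda=\sum_{\beta\in Q_+}Z_\beta\,y^{x_\Lambda+\beta}$$
satisfies $H\Psi_\Lambda=0$. Up to a monomial factor, $\Psi_\Lambda$ is the Whittaker function of \cite{DKT14}, with $y_i=\nu_ie^{-(\al_i|\widehat\phi)}$ in the notation of that paper.

By a {\it recursion relation} we mean an identity
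\begin{equation}\label{recursion}
\sum_\gamma f_\gamma(\beta)\,Z_{\beta-\gamma}=0\qquad(\beta\in Q),
\end{equation}
where the sum is finite and the $f_\gamma$ are polynomials. It is equivalent to $a\Psi_\Lambda=0$, where $a=\sum_\gamma f_\gamma(\theta-x_\Lambda)y^\gamma$. We have $a\in\cA H$ exactly when \eqref{recursion} is a linear combination of shifts of \eqref{basic} with polynomial coefficients.

\subsection{Left ideals containing $H$}
Let $\cB=\oplus_{\beta\in Q}\C[\xi]\,y^\beta$ be the subalgebra of operators without time derivative. Since $H$ has degree one in $\theta_0$, with leading coefficient $\kappa$, we have $\cA=\cB\oplus\cA H$. The derivation $\ad H$ preserves $\cB$, and
\begin{equation}\label{ell}
[q(\theta),f(\xi)y^\beta]=\ell_\beta\,f(\xi)y^\beta,\qquad \ell_\beta=\kappa\beta_0-(\xi|\beta)+\tfrac12(\beta|\beta).
\end{equation}
The polynomial $\ell_\beta$ is non-zero for $\beta\neq0$.

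In what follows, $J$ denotes a left ideal of $\cA$ such that
$$H\in J,\qquad J\neq\cA .$$
Then $I=J\cap\cB$ is a proper left ideal of $\cB$, it is stable under $\ad H$, and $J=I\oplus\cA H$.

\section{Characteristic varieties}

For rational $s\geq0$, filter $\cB$ by
$$\deg_s\big(f(\xi)y^\beta\big)=\deg f-s\hgt\beta .$$
The associated graded ring is the commutative ring $\C[\xi][y^{\pm1}]$. We denote by $\sigma_s(b)$ the symbol of $b\neq 0$, that is, its part of highest degree. The symbols of the elements of $I$ span an ideal $\gr_sI$. Let $X_s\subset T\times\bV$ be its zero set, and let $S_s$ be the closure of the projection of $X_s$ to $\bV$. Since $\gr_sI$ is homogeneous, $S_s$ is a cone. Our aim is to show that $X_s$ does not depend on $s$.

\subsection{Localization}
In this subsection and the next we fix $s$, and omit it from $\deg$, $\sigma$ and $\gr$. Note that the degrees form a discrete subgroup of $\Q$. We also fix an irreducible component $Y$ of $S_s$, and define
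$$\Gamma=\{\beta\in Q:\ (\xi|\beta)\text{ vanishes on }Y\}.$$
This is a sublattice containing $\delta$. Let $V''\subset\bV$ be the span of $\{\bar\beta:\beta\in\Gamma\}$, and let $V'$ be its orthogonal complement. The form is positive definite on $\bV_\R$, so $\bV=V'\oplus V''$. We write $\xi=\xi'+\xi''$ accordingly. By construction $Y\subset V'$.

Let $\cO$ be the graded ring obtained from $\C[\xi]$ by inverting the homogeneous polynomials which do not vanish identically on $Y$. Define $\cO'\subset\cO$ in the same way from $\C[\xi']$. Let $(\xi'')\subset\cO$ be the ideal generated by the coordinates of $\xi''$, so that $\cO=\cO'\oplus(\xi'')$. If $\beta\notin\Gamma$, then $(\xi|\beta)$ is a unit of $\cO$.

Let $\hB$ be the set of formal sums of terms $f(\xi)y^\beta$, with $f\in\cO$ homogeneous, in which only finitely many terms have degree above any given bound. The product is defined by $y^\beta f(\xi)=f(\xi-\bar\beta)y^\beta$, expanded by Taylor's formula. Then $\hB$ is a complete filtered ring containing $\cB$, and $\gr\hB=\cO[y^{\pm1}]$. An element with invertible symbol is invertible. The derivations $\ad\theta_0$ and $\ad H$ extend continuously to $\hB$, and \eqref{ell} remains valid.

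Let $\hI$ be the closure of $\hB I$. It is a left ideal stable under $\ad H$.

\begin{lemma}\label{local}
We have $\gr\hI=\cO\cdot\gr I$. This ideal is proper, and it contains a power of $(\xi'')$.
\end{lemma}
\begin{proof}
The symbol of a non-zero element of $\hI$ is the symbol of a finite sum $c=\sum_jc_jb_j$, with $c_j\in\hB$ and $b_j\in I$. Dropping terms of sufficiently low degree, we may assume that each $c_j$ has finitely many terms. If $g(\xi)$ is a common denominator of their coefficients, then $gc\in I$. Hence $g\,\sigma(c)\in\gr I$, which proves the first statement.

If $\gr\hI$ contained $1$, then $\gr I$ would contain a polynomial in $\xi$ which does not vanish on $Y$. This contradicts $Y\subset S_s$. Finally, choose a homogeneous polynomial $g$ which vanishes on the other components of $S_s$, but not on $Y$. The product of $g$ with any coordinate of $\xi''$ vanishes on $X_s$, and the Nullstellensatz gives the last statement.
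\end{proof}

\subsection{Averaging}
Let $\hB_\Gamma\subset\hB$ be the subring of sums in which only the $y^\beta$ with $\beta\in\Gamma$ occur. Let $\pi:\hB\to\hB_\Gamma$ be the projection which deletes the other terms. It is a map of $\hB_\Gamma$-bimodules.

\begin{lemma}\label{normal}
There is an element $U\in\hB$ with symbol $1$ such that $U^{-1}HU=q(\theta)-P$, where $P\in\hB_\Gamma$ and $\deg P\leq0$.
\end{lemma}
\begin{proof}
Consider any operator $q(\theta)-P$ with $P\in\hB$ and $\deg P\leq0$, such as $H$ itself. Suppose that $P'=P-\pi(P)$ has degree $e\leq0$. For $\beta\notin\Gamma$, the element $\ell_\beta$ has degree $1$ and is invertible. By \eqref{ell} there is therefore $u\in\hB$ of degree $e-1$ with $[q(\theta),u]=P'$. We have
$$(1+u)^{-1}\big(q(\theta)-P\big)(1+u)=q(\theta)-P+(1+u)^{-1}\big(P'-[P,u]\big).$$
The right hand side equals $q(\theta)-\pi(P)$ up to terms of degree at most $e-1$. We repeat this step. The product of the successive factors $1+u$ converges to the required $U$.
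\end{proof}

We now replace $\hI$ by $U^{-1}\hI U$, which does not change $\gr\hI$. The new ideal is stable under
$$\cL=\ad\big(q(\theta)-P\big),$$
and $\cL$ commutes with $\pi$. Let $K$ be the closure of $\pi(\hI)$. It is a left ideal of $\hB_\Gamma$, stable under $\cL$.

\begin{lemma}\label{proper}
The ideal $K$ is proper.
\end{lemma}
\begin{proof}
Otherwise there is $b\in\hI$ such that $\sigma(\pi(b))$ is a unit of $\cO$. Put $b'=b-\pi(b)$, and suppose that $\deg b'\geq\deg\pi(b)$. Let $\beta_1,\dots,\beta_m\notin\Gamma$ be the exponents of $y$ in $\sigma(b')$. Apply to $b$ the operators $\cL+(\xi|\beta_j)$, $1\le j\le m$, where $(\xi|\beta_j)$ acts by left multiplication.

Each of these operators preserves $\hI$, commutes with $\pi$, and raises degrees by at most one. By \eqref{ell}, the induced map of degree one on $\gr\hB$ multiplies $fy^\beta$ by $(\xi|\beta_j-\beta)$. So $\sigma(\pi(b))$ is multiplied by the unit $\prod_j(\xi|\beta_j)$, which has degree $m$. On the other hand the degree of $b'$ increases by less than $m$.

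After finitely many repetitions we reach $\deg b'<\deg\pi(b)$. Then $\sigma(b)$ is a unit, contradicting Lemma \ref{local}.
\end{proof}

\begin{lemma}\label{product}
For every rational $s\geq0$ we have $X_s=T\times S_s$.
\end{lemma}
\begin{proof}
It suffices to show that $T\times Y\subset X_s$ for each component $Y$ of $S_s$. Suppose that this fails. Then some homogeneous element of $\gr I$ has a coefficient which does not vanish on $Y$. After multiplying by a unit of $\gr\hB$, we obtain an element of $\gr\hI$ of degree $0$ whose coefficient of $y^0$ is $1$. Its image $g_0$ under $\pi$ lies in $\gr K$. By Lemma \ref{local}, $\gr K$ also contains $(\xi'')^n$ for some $n$. Hence
$$g=\big(g_0|_{\xi''=0}\big)^n\in\gr K\cap\cO'[y^\Gamma],$$
where $\cO'[y^\Gamma]=\oplus_{\beta\in\Gamma}\cO'y^\beta$. Let $\mathfrak m\subset\cO'$ be the ideal of functions vanishing on $Y$. The ideal $\mathfrak m[y^\Gamma]$ is prime and does not contain $g_0|_{\xi''=0}$, so it contains no power of $g$.

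Let $\cR\subset\hB_\Gamma$ be the subring of sums with coefficients in $\cO'$. It is {\it commutative}, because $V'$ is orthogonal to $\Gamma$. We regard $g$ as an element of $\cR$, and we study the $\cR$-module $N=\hB_\Gamma/K$.

Let $n_1,\dots,n_m$ be the monomials in $\xi''$ of degree less than $n$, and let $d_j=\deg n_j$. They generate $\cO[y^\Gamma]/\gr K$ over $\cO'[y^\Gamma]$. Since $\cR$ is complete and $K$ is closed, successive approximation shows that every element of $\hB_\Gamma$ of degree $e$ is congruent modulo $K$ to some $\sum_jc_jn_j$, with $c_j\in\cR$ and $\deg c_j\leq e-d_j$. As $g\in\gr K$, we obtain relations in $N$ of the form
$$g\,n_i=\sum_jc_{ij}n_j,\qquad c_{ij}\in\cR,\quad\deg c_{ij}<d_i-d_j .$$
The element $\Delta=\det(g\,\delta_{ij}-c_{ij})\in\cR$ therefore annihilates $N$, and its symbol is $g^m$.

The annihilator of $N$ is the closed two-sided ideal $\{a\in\hB_\Gamma:a\hB_\Gamma\subset K\}$. It is stable under inner derivations, and it is stable under $\cL$ because $K$ is. Now $\cL-\kappa\ad\theta_0$ is an inner derivation of $\hB_\Gamma$, and $\kappa\neq0$. So the annihilator is stable under $\ad\theta_0$, as well as under $\ad(\xi|\gamma)$ for $\gamma\in\Gamma$.

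Write $\Delta=\sum_{\beta\in\Gamma}\Delta_\beta(\xi')y^\beta$. The derivations just listed multiply the term $\Delta_\beta y^\beta$ by the constants $\beta_0$ and $(\beta|\gamma)$, and these constants separate the elements of $\Gamma$. Only finitely many $\beta$ contribute to $\Delta$ above any given degree. By polynomial interpolation, each $\Delta_\beta y^\beta$ is thus a limit of elements of the annihilator, and so belongs to it.

Since $g^m\notin\mathfrak m[y^\Gamma]$, one of the $\Delta_\beta$ has its symbol outside $\mathfrak m$. This $\Delta_\beta$ is invertible. Hence $N=0$, which contradicts Lemma \ref{proper}.
\end{proof}

\subsection{Varying the filtration}
We use the following theorem of \cite{ACG00}; see also \cite[\S2.1]{SST00}. Every left ideal of the Weyl algebra $\C\langle y_i,\partial_i\rangle$ has a finite universal Gr\"obner basis. That is, it contains a finite set whose initial forms generate the initial ideal simultaneously for all weights $\deg y_i=u_i$, $\deg\partial_i=w_i$ with $u_i+w_i\geq0$.

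Apply this to the intersection of $\cA I=\oplus_n\theta_0^nI$ with the Weyl algebra, with $u_i=-s$ and $w_i=1+s$. Expand the elements of the basis in powers of $\theta_0$. Their coefficients form a finite set $\mathcal U\subset I$ such that $\sigma_s(\mathcal U)$ generates $\gr_sI$ for every $s\geq0$.

\begin{thm}\label{constant}
For every rational $s\geq0$ we have $X_s=X_0$, and this variety is not empty.
\end{thm}
\begin{proof}
The symbols $\sigma_s(b)$, $b\in\mathcal U$, change at only finitely many values of $s$, and these values are rational. By Lemma \ref{product}, it is enough to prove that $S_{s'}=S_s$ when $s'\geq 0$ is rational and close to a given rational $s$.

By the same lemma, $S_s$ is the common zero set of the coefficients $f_\beta(\xi)$ of the symbols $\sigma_s(b)$, $b\in\mathcal U$. For $s'$ close to $s$, the symbol $\sigma_{s'}(b)$ is a sum of some of the terms $f_\beta y^\beta$ of $\sigma_s(b)$. Hence $S_s\subset S_{s'}$.

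Conversely, by the Nullstellensatz, $S_s$ is defined by finitely many homogeneous polynomials $f(\xi)$ of the form $f=\sigma_s(b_f)$ with $b_f\in I$. These equalities remain true for $s'$ close to $s$. Hence $S_{s'}\subset S_s$.

Finally, $\sigma_0(b)=1$ implies $b=1$. Since $I$ is proper, $X_0$ is not empty.
\end{proof}

\section{Series solutions and their exponents}

\subsection{Exponents}
Let $F^1\subset\cA$ be the span of the $f(\theta)y^\beta$ with $\hgt\beta\geq1$.

\begin{defn}
The indicial ideal of $J$ is $\mathfrak a=\C[\theta]\cap(J+F^1)$. Its zero set $\cE\subset V$ is the set of exponents of $J$.
\end{defn}
Since $q\in\mathfrak a$, we have $\cE\subset\cC$.

\begin{lemma}\label{exponents}
The set $\cE$ is not empty. If $J\neq\cA H$, then $\cE\neq\cC$.
\end{lemma}
\begin{proof}
If $\cE$ is empty, then $1+u\in J$ for some $u\in F^1$. Dividing by $H$, we may take $u\in\cB\cap F^1$. Then $1+u\in I$, and $\sigma_s(1+u)=1$ for large $s$. This contradicts Theorem \ref{constant}.

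If $J\neq\cA H$, choose a non-zero $b\in I$. After multiplying by a monomial, we have $b\equiv\sum_{\beta\in E}f_\beta(\xi)y^\beta$ modulo $F^1$. Here $E$ is a finite set of elements of height $0$, $0\in E$, and $f_0\neq0$. Apply the operators $\ad H-\ell_\beta$ for $\beta\in E\setminus\{0\}$. By \eqref{ell}, the result is an element of $I$ congruent to $\pm f_0\prod_{\beta\in E\setminus\{0\}}\ell_\beta$ modulo $F^1$. So $\mathfrak a$ contains a non-zero polynomial in $\xi$, and such a polynomial does not vanish on all of $\cC$.
\end{proof}

For $x\in V$, we define the set of {\it resonances}
$$R(x)=\{\beta\in Q:\ x+\beta\in\cC\}.$$

\begin{lemma}\label{resonances}
If $\kappa\notin\Q$, then $R(x)$ is finite. If $\kappa\in\Q$ and $\beta$ tends to infinity in $R(x)$, then all the coordinates $\beta_i$ tend to $+\infty$ when $\kappa>0$, and to $-\infty$ when $\kappa<0$.
\end{lemma}
\begin{proof}
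By \eqref{qshift}, the condition $\beta\in R(x)$ reads
$$\kappa\beta_0=\tfrac12(\bar\beta|\bar\beta)+(x|\bar\beta)-q(x).$$
In particular $\beta$ is determined by $\bar\beta$. If $\kappa\notin\Q$, apply a $\Q$-linear map $\C\to\Q$ which sends $1$ to $1$ and $\kappa$ to $0$. We find that $\bar\beta\in\bQ$ lies on a fixed sphere, which leaves finitely many possibilities. If $\kappa\in\Q$, the same equation gives $\kappa\beta_i=\frac{a_i}2(\bar\beta|\bar\beta)+O(|\bar\beta|+1)$ for every $i$.
\end{proof}

\subsection{Solutions}
A {\it series} is a formal sum $\psi=\sum_xy^x\psi_x$, where $x$ runs over one coset of $Q$ in $V$, and each $\psi_x$ is a polynomial in $\log y_0,\dots,\log y_r$. Its support is $\supp\psi=\{x:\psi_x\neq0\}$. Within a coset we compare heights, or coordinates, through their real parts. The algebra $\cA$ acts on series.

\begin{defn}
A solution of $J$ is a non-zero series which is annihilated by $J$, and whose support is contained in a translate of $Q_+$.
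\end{defn}

\begin{lemma}\label{support}
Let $\psi$ be a series with $H\psi=0$. Assume that its support contains no infinite chain $x,\ x-\al_{i_1},\ x-\al_{i_1}-\al_{i_2},\dots$. Then
$$\supp\psi\subset(\cC\cap\supp\psi)+Q_+ .$$
If moreover the height, or one of the coordinates, is bounded below on $\supp\psi$, then $\supp\psi$ is contained in a translate of $Q_+$.
\end{lemma}
\begin{proof}
The equation $H\psi=0$ reads
\begin{equation}\label{coeffs}
q(\theta)\,(y^x\psi_x)=y^x\sum_{i=0}^r\psi_{x-\al_i}.
\end{equation}
For $x\notin\cC$, the operator $q(\theta)$ is invertible on $y^x\C[\log y]$ and preserves the degree in the logarithms. So if $x\in\supp\psi$ and $x\notin\cC$, then some $x-\al_i$ lies in $\supp\psi$. This gives the first statement.

Under the additional assumption, Lemma \ref{resonances} shows that either $\cC\cap\supp\psi$ is finite, or all coordinates tend to $+\infty$ on it. In both cases it lies in a translate of $Q_+$.
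\end{proof}

\begin{lemma}\label{lifting}
{\rm(a)} Every point of minimal height in the support of a solution of $J$ belongs to $\cE$.

{\rm(b)} Every point of $\cE$ belongs to the support of a solution of $J$.
\end{lemma}
\begin{proof}
(a) Let $x$ be such a point for the solution $\psi$. Let $f\in\mathfrak a$, so that $f+u\in J$ with $u\in F^1$. The term of exponent $x$ in $(f+u)\psi=0$ is $f(\theta)(y^x\psi_x)$. Its part of top degree in the logarithms gives $f(x)=0$.

(b) Let $x\in\cE$, and let $e$ be the class of $1$ in $M=\cA/J$. The image of $e$ in the $\C[\theta]$-module $M/F^1e$ has annihilator $\mathfrak a$. The $\C[\theta]$-module $y^x\C[\log y]$ is injective, being the injective hull of the residue field at $x$. Hence there is a $\C[\theta]$-linear map $\phi:M\to y^x\C[\log y]$ with $\phi(e)=y^x$ and $\phi(F^1e)=0$. The formula
$$\Phi(m)=\sum_{\beta\in Q}y^\beta\,\phi(y^{-\beta}m)$$
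defines a map from $M$ to the space of series, which commutes with the $y^\gamma$ and with the $\theta_i$. So $\psi=\Phi(e)$ is annihilated by $J$. Its support contains $x$, and contains no point of smaller height. By Lemma \ref{support} it is a solution.
\end{proof}

\subsection{Reflections}
We next show how to reflect a solution. Let $\cD=\C[z^{\pm1}]\langle\vartheta\rangle$, where $\vartheta=z\,d/dz$, and for $c\in\C$ let $\cF_c=z^c\,\C((z))[\log z]$. We need three standard facts about the Bessel operator $L=p(\vartheta)-z$, where $p$ is a polynomial of degree two.
\begin{enumerate}
\item[(B1)] The left ideal $\cD L$ is maximal. Indeed, $\cD/\cD L$ is a connection of rank two on $\C^*$ with both slopes equal to $\frac12$ at infinity, whereas a connection of rank one has an integer slope.
\item[(B2)] The operator $L$ is surjective on each $\cF_c$, since $z=0$ is a regular singular point.
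\item[(B3)] If $p(c)=0$, then $L$ annihilates an element of $\cF_c$ with leading term $z^c$, by the method of Frobenius.
\end{enumerate}

\begin{lemma}\label{reflection}
Let $\psi$ be a solution of $J$, let $x\in\cC\cap\supp\psi$, and fix $i$. Assume that $\supp\psi$ does not meet $x-\al_j+\Z\al_i$ for any $j\neq i$. Then $s_ix$ belongs to the support of a solution of $J$.
\end{lemma}
\begin{proof}
Put $z=y_i$, and group the terms of $\psi$ along the lines parallel to $\al_i$:
$$\psi=\sum_{w,\bk}y^w(\log y)^\bk\,\psi_{w,\bk}(z).$$
Here $w\in V$ and $\bk\in\Z_+^{r+1}$ have $i$-th coordinate zero. Each line meets $\cC$ in at most two points. Away from $\cC$, equation \eqref{coeffs} shows that the degree of a coefficient of $\psi$ in the logarithms is at most the largest degree of its predecessors. By induction on the height of $w$, this degree is bounded on each line. So $\psi_{w,\bk}\in\cF_{x_i}$, and for each $w$ only finitely many $\psi_{w,\bk}$ are non-zero.

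Let $L_w=q(w+\vartheta\al_i)-z$. This is a Bessel operator, because $(\al_i|\al_i)\neq0$. The equation $H\psi=0$ gives
\begin{equation}\label{triangular}
L_w\,\psi_{w,\bk}\ \in\ \sum_{|\bk'|>|\bk|}\cD\,\psi_{w,\bk'}+\sum_{j\neq i}\C\,\psi_{w-\al_j,\bk}.
\end{equation}
Let $w^*=x-x_i\al_i$. Let $m_1=\psi_{w^*,\bk^*}$ be a non-zero coefficient on the line through $x$, with $|\bk^*|$ maximal. By our assumption, $L_{w^*}m_1=0$. List all the non-zero $\psi_{w,\bk}$ as $m_2,m_3,\dots$, by increasing height of $w$ and then by decreasing $|\bk|$. Put $\cM_0=0$ and $\cM_n=\sum_{l\leq n}\cD m_l$. By \eqref{triangular}, for each $n$ there is a Bessel operator $L_n$ with $L_nm_n\in\cM_{n-1}$. By (B1), the left ideal $\{a\in\cD:am_n\in\cM_{n-1}\}$ is either $\cD$ or $\cD L_n$.

Let $c$ be the $i$-th coordinate of $s_ix$. We construct a $\cD$-linear map $\phi:\cup_n\cM_n\to\cF_c$. We have $\cM_1\simeq\cD/\cD L_{w^*}$ and $q(w^*+c\al_i)=0$, so by (B3) we may choose $\phi(m_1)$ with leading term $z^c$. Suppose that $\phi$ is defined on $\cM_{n-1}$ and that $m_n\notin\cM_{n-1}$. The only condition on $\phi(m_n)$ is then $L_n\phi(m_n)=\phi(L_nm_n)$, which can be solved by (B2).

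Now define the series
$$\widetilde\psi=\sum_{w,\bk}y^w(\log y)^\bk\,\phi(\psi_{w,\bk}).$$
Its support contains $s_ix$. For $a\in\cA$, each coefficient of $a\psi$ is a finite $\cD$-linear combination of the $\psi_{w,\bk}$, and its image under $\phi$ is the corresponding coefficient of $a\widetilde\psi$. Hence $J\widetilde\psi=0$. The coordinates other than the $i$-th are bounded below on $\supp\widetilde\psi$, and the $i$-th coordinate is bounded below on each line. By Lemma \ref{support}, $\widetilde\psi$ is a solution.
\end{proof}

\begin{thm}\label{stable}
The set $\cE+Q$ is stable under $W$.
\end{thm}
\begin{proof}
Let $x\in\cE$ and fix $i$. By Lemma \ref{lifting}(b), there is a solution $\psi$ supported in $x+Q$. Choose $x'\in\supp\psi$ which minimizes $\sum_{j\neq i}x'_j$ and, subject to this, minimizes $x'_i$. Then $x'\in\cC$ by Lemma \ref{support}, and Lemma \ref{reflection} applies to $x'$. It gives a solution supported in $s_ix'+Q=s_ix+Q$. By Lemma \ref{lifting}(a), this coset meets $\cE$. As the linear part of $s_i$ preserves $Q$, the theorem follows.
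\end{proof}

\section{Irreducibility at non-critical level}

\subsection{Irrational levels}
The translations in $W$ now give a strong restriction on the exponents.

\begin{lemma}\label{orbit}
If $J\neq\cA H$, then $R(x)$ is infinite for every $x\in\cE$. In particular, $\kappa$ is rational.
\end{lemma}
\begin{proof}
By Lemma \ref{exponents}, there is a non-zero polynomial $f$ on $\bV$ which vanishes on the image of $\cE$. Let $x\in\cE$ and $w\in W$. By Theorem \ref{stable}, there is $\beta\in Q$ such that $w(x+\beta)\in\cE$. Since $w$ preserves $\cC$, we have $\beta\in R(x)$. Take for $w$ the translation by $\kappa\gamma$. If $R(x)$ were finite, we would get
$$\prod_{\beta\in R(x)}f(\bar x+\bar\beta+\kappa\gamma)=0$$
for all $\gamma$ in a lattice of rank $r$. This is impossible, as such a lattice is Zariski dense in $\bV$. The last statement follows from Lemma \ref{resonances}, because $\cE$ is not empty.
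\end{proof}

\subsection{Negative levels}
At rational level the resonance sets can be infinite, and the sign of $\kappa$ matters. For negative $\kappa$ we use a convexity argument.

\begin{lemma}\label{negative}
If $\kappa$ is a negative rational number, then $J=\cA H$.
\end{lemma}
\begin{proof}
Suppose that $J\neq\cA H$. Let $Y$ be an irreducible component of $\cE$ of maximal dimension. Let $G$ be the countable group of affine transformations of $V$ generated by $W$ and the translations by $Q$. Choose $x\in Y$ outside a countable union of proper closed subsets, so that for all $g\in G$,
$$gx\in\cC\ \Longrightarrow\ gY\subset\cC,\qquad\qquad gx\in\cE\ \Longrightarrow\ gY\subset\cE .$$
In the second case $gY$ is a component of $\cE$, by its dimension. Let $\cG$ be the set of $g\in G$ such that $gx$ lies in $\cC$ and in the support of some solution of $J$. By Lemma \ref{lifting}(b), $1\in\cG$.

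We claim that there are only finitely many varieties $gY$ with $g\in\cG$. Indeed, Lemma \ref{lifting}(a) gives $\beta\in Q$ with $\hgt\beta\geq0$ and $gx-\beta\in\cE$. Then $gY=Y'+\beta\subset\cC$ for one of the finitely many components $Y'$ of $\cE$. Thus $\beta\in R(x')$, where $x'$ is any fixed point of $Y'$. Since $\kappa<0$, Lemma \ref{resonances} leaves finitely many such $\beta$ of non-negative height.

To each variety $Z=gY$, $g\in G$, we attach the subspace
$$L_Z=\{u\in\bV_\R:\ (z|u)\text{ is constant for }z\in Z\}$$
and the convex quadratic function
$$d_Z(p)=\big|\,\mathrm{pr}_{L_Z}(p-\re\bar z)\,\big|^2\qquad(p\in\bV_\R).$$
Here $\mathrm{pr}$ is the orthogonal projection, and the choice of $z\in Z$ is irrelevant. We have $d_{s_iZ}(s_ip)=d_Z(p)$. If $Z$ and $Z+\beta$ both lie in $\cC$, then \eqref{qshift} gives $\kappa\beta_0=(z|\beta)+\frac12(\beta|\beta)$ for all $z\in Z$. Therefore $\bar\beta\in L_Z$, and
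\begin{equation}\label{distance}
d_{Z+\beta}(p)-d_Z(p)=2\varphi_p(\beta).
\end{equation}
By Lemma \ref{orbit}, $R(x)$ contains some $\beta$ with $\bar\beta\neq0$, and $Y+\beta\subset\cC$ by the choice of $x$. So $L_Y\neq0$. It follows that none of the functions $d_Z$ is constant.

Consider the convex function $d=\max_{g\in\cG}d_{gY}$ and the set
$$\mathsf A=\{p\in\bV_\R:\ \varphi_p(\al_i)\leq0\text{ for all }i\}.$$
Since $\sum_ia_i\varphi_p(\al_i)=\kappa<0$, this set is the fundamental simplex of $W$. Let $p$ be a point in the interior of its $i$-th face, so that $\varphi_p(\al_i)=0$ and $\varphi_p(\al_j)<0$ for $j\neq i$. Let $g\in\cG$ satisfy $d_{gY}(p)=d(p)$, and let $\psi$ be a solution whose support contains $gx$.

If $gx+\beta\in\cC\cap\supp\psi$, then $gY+\beta$ is one of the varieties in the definition of $d$. So $\varphi_p(\beta)\leq0$ by \eqref{distance}. By Lemma \ref{support}, the same inequality holds whenever $gx+\beta\in\supp\psi$. But $\varphi_p(-\al_j+n\al_i)>0$ for $j\neq i$ and $n\in\Z$. Hence Lemma \ref{reflection} applies at $gx$, and $s_ig\in\cG$.

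We have shown that the finite set of varieties $gY$ which attain the maximum at $p$ is stable under $s_i$. Consequently $d\circ s_i=d$ in a neighborhood of $p$.

Let $\widetilde d$ be the $W$-invariant function on $\bV_\R$ which agrees with $d$ on $\mathsf A$. It is continuous and bounded. By what we just proved, it is locally convex away from the faces of codimension two of the simplices $w\mathsf A$. A generic line through a fixed interior point of $\mathsf A$ avoids these faces. On such a line $\widetilde d$ is convex and bounded, hence constant. So $d$ is constant on $\mathsf A$. This is impossible for the maximum of finitely many non-constant polynomials.
\end{proof}

\subsection{The main theorems}
Lemmas \ref{orbit} and \ref{negative} apply to every proper left ideal $J$ containing $H$. Together they prove the main result of this paper.

\begin{thm}\label{main}
Let $H$ be the non-stationary Toda operator of an affine Lie algebra at level $k$, and assume that $\kappa=k+h^\vee\in\C\setminus\Q_{\geq0}$. Then $\cA H$ is a maximal left ideal of $\cA$. In other words, the $D$-module $\cA/\cA H$ is simple.
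\end{thm}

\begin{cor}\label{allsolutions}
Let $\kappa\in\C\setminus\Q_{\geq0}$, and let $\psi$ be a non-zero element of any left $\cA$-module such that $H\psi=0$. Then the annihilator of $\psi$ is $\cA H$. In particular, the derivatives of $\psi$ of all orders at fixed time are linearly independent over $\C[y^{\pm1}]$, and $\psi$ is not holonomic.
\end{cor}
\begin{proof}
The annihilator is a proper left ideal containing $H$. The second statement expresses the fact that $\cB\cap\cA H=0$.
\end{proof}

For the Whittaker function itself, no restriction on the non-critical level is needed.

\begin{thm}\label{paths}
Let $\Lambda$ be any highest weight satisfying \eqref{defined}. Then the annihilator of the Whittaker function $\Psi_\Lambda$ in $\cA$ is $\cA H$. Equivalently, every recursion relation \eqref{recursion} for the path partition functions $Z_\beta$ is a linear combination, with polynomial coefficients, of shifts of \eqref{basic}.
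\end{thm}
\begin{proof}
Let $J$ be the annihilator, and suppose that $J\neq\cA H$. By Theorem \ref{main}, $\kappa$ is a positive rational number. By Lemma \ref{lifting}(a) we have $x_\Lambda\in\cE$, so $R(x_\Lambda)=\{\beta\in Q:v(\beta)=0\}$ is infinite by Lemma \ref{orbit}. By Lemma \ref{resonances}, all but finitely many of its elements lie in $Q_+$. This contradicts \eqref{defined}.
\end{proof}

We can now exclude higher Hamiltonians, including those which commute with $H$ only on its solutions.

\begin{cor}\label{commutant}
Let $\kappa\neq0$. If $a\in\cA$ satisfies $Ha\in\cA H$, then $a\in\C+\cA H$. If $a$ commutes with $H$, then $a$ is a polynomial in $H$.
\end{cor}
\begin{proof}
Write $a=b+a'H$ with $b\in\cB$. Then $[H,b]\in\cB\cap\cA H=0$. Applying \eqref{ell} to the terms of $b$ of minimal height, we find that $b\equiv f(\xi)$ modulo $F^1$ for some polynomial $f$.

Choose $\Lambda$ of level $k$ so that $R(x_\Lambda)=\{0\}$. This only requires $\mu$ to avoid countably many hyperplanes. The series $(b-f(\bar x_\Lambda))\Psi_\Lambda$ is annihilated by $H$. All points of its support are higher than $x_\Lambda$, so none of them lies in $\cC$. By Lemma \ref{support} the series vanishes. Theorem \ref{paths} now gives $b-f(\bar x_\Lambda)\in\cB\cap\cA H=0$, which proves the first statement.

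If $a$ commutes with $H$, then so does $a'$, because $\cA$ is a domain. The second statement follows by induction on the degree in $\theta_0$.
\end{proof}

\subsection{Example: $A_1^{(1)}$ at positive integer $\kappa$}\label{example}
We show that the positive rational numbers cannot all be allowed in Theorem \ref{main}. In type $A_1^{(1)}$,
$$H=\kappa\,\theta_0-(\theta_1-\theta_0)^2-y_0-y_1 .$$
Put $y_0=-a^2/4$, $y_1=-b^2/4$, $\partial=b\partial_b-a\partial_a$ and $g=\exp(a+b-ab/\kappa)$. A direct computation gives
$$-4\,g^{-1}Hg=\partial^2-2\kappa\,a\partial_a+b\,(2\partial+1)-a\,(2\partial+2\kappa-1).$$
Multiplication by $b$ raises the eigenvalue of $\partial$ by one, and multiplication by $a$ lowers it by one. If $\kappa$ is a positive integer, this operator therefore preserves the sum of the eigenspaces of $\partial$ with eigenvalues $-\frac12,-\frac32,\dots,\frac12-\kappa$. Writing $u=ab$, we find that
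$$\psi=g\sum_{j=0}^{\kappa-1}b^{-j-\frac12}f_j(u)$$
satisfies $H\psi=0$ as soon as
$$2\kappa\,u\,\frac{df_j}{du}=\big(j+\tfrac12\big)^2f_j-2(j+1)f_{j+1}-2(\kappa-j)\,u\,f_{j-1}\qquad(0\leq j<\kappa),$$
where $f_{-1}=f_\kappa=0$. These functions $\psi$ are holonomic, so $\cA H$ is not maximal. For instance, at $\kappa=1$ we obtain
$$\psi=a^{1/8}\,b^{-3/8}\,e^{a+b-ab}.$$
The mechanism is the same as for the polynomial solutions of the quantum Painlev\'e equations found by Nagoya \cite{Nag11}. By Theorem \ref{paths}, none of these solutions is a Whittaker function $\Psi_\Lambda$ of the path model.

\section{Summary and discussion}

\subsection{Recursion relations}
We have shown that at non-critical level the relation \eqref{basic} generates all the recursion relations of the affine path model. The proof also explains the contrast with the finite and critical cases. There the Weyl group acts on $\bV$ through a finite group, and the higher Hamiltonians correspond to its invariant polynomials. When $\kappa\neq0$ its orbits in $\bV$ are Zariski dense.

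One consequence concerns closed formulas. In type $A_2$ the coefficient $Z_\beta$ is given by Bump's product formula, recalled in \cite{DKT14}. A terminating multiple sum of proper hypergeometric terms, with a fixed number of summation indices, satisfies a recursion relation in each variable $\beta_i$ separately \cite{WZ92}. But the Newton polytope in $y$ of a non-zero element of $\cA H$ has full dimension. By Theorem \ref{paths}, no formula of this kind exists for $Z_\beta$ in any affine type. Through \cite{Bra04}, the same theorem determines all the linear differential equations, with coefficients in $\C[y^{\pm1}]$, of the instanton partition function with Borel structure, for generic equivariant parameters.

\subsection{Positive rational levels}
For $\kappa\in\Q_{>0}$, Theorem \ref{paths} and Corollary \ref{commutant} hold, but we have not decided whether $\cA H$ is maximal, except in the cases of Section \ref{example}. Lemma \ref{orbit} shows that every exponent of a larger proper ideal has infinitely many resonances. It is natural to ask whether such an ideal exists in every affine type and at every positive rational $\kappa$. A candidate would be a quantization of the algebraic solutions of the classical non-autonomous Toda equation, which for $A_1^{(1)}$ are those of Painlev\'e III of type $D_8$ \cite{OKSO06}.

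\subsection{Integrability}
Our results concern differential operators of finite order. They do not exclude commuting operators of infinite order, such as those suggested by Kac's construction of central elements from theta functions \cite{Kac84}. They show that any commuting family at non-critical level has to be sought outside $\cA$. One may also ask for an analogue of Theorem \ref{main} for the non-stationary difference equations of \cite{Shi19,DK26}, and for Kac--Moody algebras of indefinite type. In the latter case the splitting $\bV=V'\oplus V''$ of Section 3 can fail, and a new argument is needed.

\end{document}
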